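\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{The Poisson Hypothesis for Closed Networks}\\
\textbf{at Low Load: a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rybko, Shlosman and Vladimirov that
closed mean-field queuing networks obey the Poisson Hypothesis at low load.
Two copies of the finite network are coupled client by client, and a weighted
count of the clients on which they disagree is shown to decay. The argument
covers all connected elementary networks and all conservative protocols at
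once, and gives an exponential relaxation rate that does not depend on the
size of the network.

MSC-class: 60K25 (Primary), 82C20, 60J27 (Secondary)
\end{abstract}

\section{Introduction}

In a large, highly connected queuing network every server receives its clients
from many sources. The Poisson Hypothesis, which goes back to Kleinrock, makes
two predictions about such a network:

\begin{itemize}
\item in equilibrium the servers are nearly independent, and each of them looks
like an isolated server fed by Poisson flows of constant rates;

\item the time needed to approach equilibrium does not grow with the network.
\end{itemize}

For symmetric closed networks with one type of client, results of this kind
were proved in \cite{St,RSh1,PRShV}. Counterexamples appear in
\cite{RSh2,RShV1}; the one in \cite{RShV1} has exponential service times and a
high load. Rybko, Shlosman and Vladimirov \cite{RShV} showed that no such
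breakdown occurs in closed networks at low load. Their proof passes to the
non-linear Markov process describing the infinite network, rewrites it from the
viewpoint of a typical client, and finds a norm in which the resulting
quadratic equation contracts. It then returns to finite networks through
compactness, convergence of generators and Khasminsky's theorem. The
computation is written out for one network with three nodes, and the last step
gives convergence uniform in the size, but without a rate.

Here we work with the finite network throughout. One drift inequality for a
finite Markov chain gives the second prediction, with an exponential rate, and
the first follows from it by Gronwall's lemma. No result of the papers above is
used.

Several ingredients are borrowed. The closest work is the paper \cite{RShV2} on
open networks, where two non-linear processes are coupled and the clients are
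divided into white and red ones; our good and bad clients are their analogues.
In an open network a red client eventually leaves. In a closed one it has to be
brought together with its partner, and for this we use Doeblin's coupling.
Tagged particles and an exponential drift bound like Lemma \ref{server} are
used for the mean-field zero-range process in \cite{HS}. Couplings for weakly
interacting jump processes are developed in \cite{Mo}, and weighting a distance
by a Lyapunov function is a standard device, see \cite{HMS}. Section \ref{last}
uses Kurtz's martingale argument \cite{Ku}. What we add is the weight
(\ref{psi}), which makes the coupling contract in a finite closed network.

\subsection{The elementary network}

The model is that of \cite{RShV}. There is a finite set $V$ of \emph{nodes} and
a finite set $\bar V$ of \emph{colors}; each color $c$ belongs to one node
$v(c)$. A client of color $c$ is served at rate $\gamma_c>0$, and then takes the
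color $c'$ with probability $P(c,c')$. We choose the unit of time so that
$1\le\gamma_c\le\Gamma$ for all $c$.

\begin{condition}
\label{conn} The single-client chain, which jumps from $c$ to $c'$ at rate
$\gamma_cP(c,c')$, is ergodic.
\end{condition}

A \emph{queue} at $v$ is a finite word $\omega$ in the colors of $v$, listed in
order of arrival. Its length is $|\omega|$, and $\Omega_v$ is the set of all
such words. A \emph{conservative protocol} is any rule that selects, in each
non-empty word, the client in service. We fix a protocol at every node, and
write $c(\omega)$ for the color of the selected client. The monotonicity of the
protocols assumed in \cite{RShV} will not be needed.

\subsection{Mean-field type networks}

The network of size $M$ has \emph{servers} $u=(v,i)$, where $v\in V$ and
$1\le i\le M$, and holds $N=\lfloor\rho M\rfloor$ clients. The number $\rho>0$
is the \emph{load}. A configuration $x=(x_u)$ lists the queues at all servers. A
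client in service with color $c$ \emph{moves} at rate $\gamma_c$: it leaves its
queue, draws a color $c'$ from $P(c,\cdot)$, and joins the end of the queue at a
uniformly chosen copy of $v(c')$. This is a finite Markov chain. We write
$\nu_M^\rho(t)$ for its law at time $t$, and $\pi_M^\rho$ for an invariant law,
which will turn out to be unique.

Let $\Omega$ be the disjoint union of the sets $\Omega_v$. The frequencies of the
queues in $x$ form a measure on $\Omega$:
\[
\mu^x(\omega)=\frac1M\,\#\{i:\ x_{(v,i)}=\omega\},\qquad\omega\in\Omega_v .
\]

Now feed an isolated copy of each node with independent Poisson flows, color $c$
arriving at rate $\lambda_c$, and let served clients disappear. Let $\chi_v$ be
the stationary law of the queue at $v$. We call $\chi^\rho=(\chi_v)_{v\in V}$ a
\emph{Poisson point} if
\begin{equation}
\lambda P=\lambda,\qquad\sum_{v\in V}\sum_{\omega\in\Omega_v}|\omega|\,\chi_v(\omega)=\rho .
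\label{point}
\end{equation}
We regard $\chi^\rho$ too as a measure on $\Omega$.

\section{The main result}

The following are the two theorems of \cite{RShV}. We assume Condition
\ref{conn}.

\begin{theorem}
\label{t1} There is $\rho_0>0$, depending only on the elementary network, such
that for $\rho<\rho_0$ the invariant laws $\pi_M^\rho$ and the Poisson point
$\chi^\rho$ exist and are unique, and
\[
\lim_{M\to\infty}\int\|\mu^x-\chi^\rho\|_1\,d\pi_M^\rho(x)=0 .
\]
Moreover, under $\pi_M^\rho$ the joint law of the queues at any fixed distinct
servers $(v_1,i_1),\dots,(v_n,i_n)$ converges to
$\chi_{v_1}\times\dots\times\chi_{v_n}$.
\end{theorem}

For a bounded function $f$ of the queues, let $\mathrm{osc}_uf$ be the supremum of
the changes in $f$ caused by altering the queue at $u$ alone, and put
$\|f\|=2\sum_u\mathrm{osc}_uf$. A local function, depending on $n$ servers, has
$\|f\|\le4n\sup|f|$.

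\begin{theorem}
\label{t2} Let $\rho<\rho_0$. For all $\varkappa>0$ and $K<\infty$ there is
$\tau=\tau(\varkappa,K)>0$, independent of $M$, with the following property. If
\begin{equation}
\int e^{\varkappa|x_u|}\,d\nu_M^\rho(0)\le K\qquad\text{for every server }u,
\label{init}
\end{equation}
then for every bounded $f$ and every $t\ge0$,
\[
\left|\int f\,d\nu_M^\rho(t)-\int f\,d\pi_M^\rho\right|\le\|f\|\,e^{-\tau t}.
\]
\end{theorem}

The norm of $f$ is left unspecified in \cite{RShV}; with the plain supremum norm
the inequality can fail already at $t=0$. Note that $\rho_0$ does not depend on
$\varkappa$ or $K$, and that the initial law need not be symmetric.

\section{Proof}

We couple two copies of the network and prove two simple drift bounds, one for a
server and one for a client. They lead to the key estimate, Lemma \ref{key}, and
then to Theorem \ref{t2}. Theorem \ref{t1} is deduced last.

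We assume throughout that $\Gamma\rho\le1/8$ and $N\ge1$. The letter $C$ denotes
constants depending only on the elementary network.

\subsection{The coupling}

Consider two networks, $x(t)$ and $y(t)$, and number the clients of each from
$1$ to $N$ in any way. If client $j$ is in service in both networks and has the
same color in both, it makes a \emph{joint} move: at the same moment, to the same
new color and the same server. All other moves are \emph{one-sided}: they occur
in one network at a time, at their usual rates. Each network then has the correct
dynamics.

A server is \emph{matched} if its two queues consist of the same numbered
clients, in the same order and with the same colors. A client is \emph{good} if
it is at a matched server, and \emph{bad} otherwise. Both queues of a matched
server have the same client in service. Hence:
\begin{quote}
$(*)$ Only bad clients make one-sided moves, and a matched server stays matched
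until a one-sided move brings a client to it.
\end{quote}

Call a server \emph{old} in a given network if its queue in that network has been
non-empty at all times since time $0$. The two numbered configurations, together
with their sets of old servers, form a finite Markov chain. Let $L$ be its
generator.

In each network a non-empty server loses a client at rate at least $1$, and any
given server receives clients at rate at most $\Gamma N/M\le\Gamma\rho$. When
estimating drifts we view a move as a departure followed by an arrival, so that
returns to the same server need no separate treatment.

\subsection{A single server}

Fix $\theta\in(1,2]$, and put $\delta=(\theta-1)/8$ and
$g_u=\theta^{|x_u|}+\theta^{|y_u|}$. Let $A_u(s,t)$ be the event that at no moment
of $[s,t]$ are both queues at $u$ empty.

\begin{lemma}
\label{server} Every invariant law has $\int\theta^{|x_u|}\,d\pi_M^\rho\le2$. For
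any initial laws and any $s\le t$,
\begin{equation}
\E\left[g_u(t)\,\one_{A_u(s,t)}\right]\le\left(\E g_u(0)+4\right)e^{-\delta(t-s)}.
\label{empty}
\end{equation}
\end{lemma}

\begin{proof}
The rate bounds give
$L\theta^{|x_u|}\le(\theta-1)\,\theta^{|x_u|}\left(\frac18-\frac12\one_{x_u\ne\emptyset}\right)$,
and the same for $y$. The longer queue accounts for at least half of $g_u$, so
\[
Lg_u\le-\delta g_u+4\delta\,\one_{x_u=y_u=\emptyset}.
\]
If both networks have law $\pi_M^\rho$, this yields $\E g_u\le4$, which is the
first claim. In general it yields $\E g_u(s)\le\E g_u(0)+4$. It also shows that
$e^{\delta t}g_u(t)$, $t\ge s$, is a supermartingale when stopped at the first
moment both queues are empty. This gives (\ref{empty}).
\end{proof}

\subsection{A single client}

In one network, give client $j$ the weight $a_j=2^{k-1}-1$, where $k$ is the
length of its queue; but if its server is old, put $a_j=0$. This convention makes
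all weights vanish at time $0$, however long the initial queues are. A server
ceases to be old only by emptying, so no weight jumps for that reason. The
weights therefore obey two rules:

\begin{itemize}
\item[(i)] A departure at least halves the weights of the clients left behind.

\item[(ii)] After an arrival at a queue containing a client $l$, both $l$ and the
newcomer weigh at most $2a_l+1$. A newcomer to an empty queue weighs $0$.
\end{itemize}

Let $w_j$ be the sum of the weights of $j$ in the two networks, and let
$W=\frac1N\sum_jw_j$.

\begin{lemma}
\label{client} After any transition the value of $W$ is at most $4W+4$. For every
client $j$,
\[
L(w_j+W)\le-\tfrac12(w_j+W)+8\Gamma\rho\,(1+w_j+W).
\]
\end{lemma}

\begin{proof}
Let $\bar a$ be the average weight in one network. By (i) and (ii), after a move
the total weight in that network is at most $2\sum_l(2a_l+1)=N(4\bar a+2)$. This
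proves the first claim. Next,
\[
La_j\le-\tfrac12a_j+\Gamma\rho\,(a_j+1)+\Gamma\rho\,(2\bar a+1).
\]
The first term comes from departures from the server of $j$, including the
departure of $j$ itself, which resets its weight to $0$. The second comes from
arrivals of other clients at that server. The third comes from the arrival of $j$
at a new server: this has rate at most $\Gamma$, and by (ii) the mean new weight
is at most $\frac1M\sum_l(2a_l+1)$. Adding over the two networks, and then
averaging over $j$, we get
\[
Lw_j\le-\tfrac12w_j+\Gamma\rho\,(4+w_j+2W),\qquad
LW\le-\tfrac12W+\Gamma\rho\,(4+3W).
\]
The sum of these inequalities gives the second claim.
\end{proof}

\subsection{Contraction}

Let $T(c,c')$ be the mean time until two independent single-client chains,
started at $c$ and $c'$, have the same color. It is finite by Condition
\ref{conn}, and vanishes for $c=c'$. For $c\ne c'$ the generator of the two
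chains, applied to $T$, equals $-1$. Put
\[
T_*=\max T,\qquad B=1+2\Gamma T_*,\qquad\beta=\frac1{4(1+T_*)} .
\]
Let $T_j$ be the value of $T$ at the two colors of client $j$, and define
\begin{equation}
\psi_j=1+T_j+4B\,(w_j+W),\qquad\Phi=\sum_{j\ \mathrm{bad}}\psi_j .
\label{psi}
\end{equation}
The term $T_j$ decreases on average while $j$ is alone, and $w_j$ does so while
$j$ has company. The term $W$ pays in advance for the clients that $j$ may turn
bad.

Let $z_j=1$ if $j$ is at an old server in at least one network, and $z_j=0$
otherwise. Put $Z=\sum_jz_j$.

\begin{lemma}
\label{key} There is $\rho_0>0$, depending only on the elementary network, such
that for $\rho<\rho_0$ and all $M$,
\[
L\Phi\le-\tfrac\beta2\,\Phi+BZ .
\]
\end{lemma}

\begin{proof}
We estimate $L\left(\one_{j\ \mathrm{bad}}\,\psi_j\right)$ for each $j$.

\emph{Bad clients.} Let $j$ be bad, and let $q_j$ be the rate at which it becomes
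good. Since $\psi_j\ge1$ in every state, Lemma \ref{client} gives
\[
L\left(\one_{j\ \mathrm{bad}}\,\psi_j\right)\le L\psi_j-q_j
\le(LT_j-q_j)-2B(w_j+W)+C\rho\,\psi_j .
\]
We claim that $LT_j-q_j\le-\frac12+Bw_j+Bz_j$. There are three cases.

\begin{itemize}
\item If $j$ is alone in both networks and its colors differ, then $LT_j=-1$.

\item If $j$ is alone in both networks and its colors agree, then $LT_j=0$, and
$j$ makes a joint move at rate at least $1$. At most $2N\le M/2$ servers are
occupied in either network, so with probability at least $\frac12$ it lands on a
server that is empty in both, and becomes good. Thus $q_j\ge\frac12$.

\item If $j$ has company in some network, then $w_j+z_j\ge1$, while
$LT_j\le2\Gamma T_*=B-1$.
\end{itemize}

This proves the claim. Since $\beta\psi_j\le\frac14+B(w_j+W)$, we obtain
\begin{equation}
L\left(\one_{j\ \mathrm{bad}}\,\psi_j\right)\le-(\beta-C\rho)\,\psi_j+Bz_j .
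\label{bad}
\end{equation}

\emph{Good clients.} By $(*)$, a good client $j$ can become bad in only two ways.
Either a bad client $l$ makes a one-sided move to the server of $j$, or $j$ moves
to an unmatched server. In the second case let $l$ be a client with the largest
$w_l$ among those present there in either network; this client is bad. In both
cases we attribute the transition to the pair $(j,l)$.

The transitions attributed to a given pair have total rate at most $4\Gamma/M$.
By (ii), after such a transition the weight $w_j$ is at most $4(w_j+w_l)+2$. By
Lemma \ref{client}, the new value of $W$ is at most $4W+4$. So the new value of
$\psi_j$ is at most $C(w_j+\psi_l)$. Therefore
\begin{align*}
\sum_{j\ \mathrm{good}}L\left(\one_{j\ \mathrm{bad}}\,\psi_j\right)
&\le\frac CM\sum_{l\ \mathrm{bad}}\ \sum_{j=1}^N(w_j+\psi_l)\\
&\le C\rho\sum_{l\ \mathrm{bad}}(W+\psi_l)\le2C\rho\,\Phi ,
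\end{align*}
because $W\le\psi_l$. Adding (\ref{bad}) over the bad clients gives
$L\Phi\le-(\beta-C\rho)\Phi+BZ$, with a larger $C$. Take
$\rho_0=\min\{\beta/(2C),\,1/(8\Gamma)\}$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{t2}]
Start $x$ from $\nu_M^\rho(0)$ and $y$ from any invariant law $\pi_M^\rho$. Take
$\theta=\min\{2,e^\varkappa\}$, so that $\E g_u(0)\le K+2$ by Lemma \ref{server}.
Let $D$ denote constants that depend only on $\varkappa$, $K$ and the elementary
network.

If $u$ is old at time $t$ in either network, then $A_u(0,t)$ occurs. Also
$|x_u|+|y_u|\le g_u/(\theta-1)$. Hence (\ref{empty}) gives
$\E Z(t)\le DMe^{-\delta t}$. All weights vanish at time $0$, so
$\Phi(0)\le(1+T_*)N$. Integrating the inequality of Lemma \ref{key}, we get
\[
\E\Phi(t)\le DMe^{-\sigma t},\qquad\sigma=\min\{\delta,\beta/4\}.
\]

Suppose that $u$ is unmatched at time $t$. By $(*)$, either $A_u(t/2,t)$ occurs,
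or a one-sided move brings a client to $u$ during $[t/2,t]$. There are at most
$\Phi$ bad clients, so such moves have rate at most $2\Gamma\Phi/M$. Thus
\[
\Prob\left(x_u(t)\ne y_u(t)\right)\le\Prob\left(A_u(t/2,t)\right)
+\frac{2\Gamma}M\int_{t/2}^t\E\Phi(s)\,ds\le De^{-\sigma t/2}.
\]
Choose $\varepsilon\in(0,1]$ with $D^\varepsilon\le2$. A probability $p$ satisfies
$p\le p^\varepsilon$, so the left side is at most $2e^{-\tau t}$, where
$\tau=\varepsilon\sigma/2$. It remains to take expectations in
\[
\left|f(x(t))-f(y(t))\right|\le\sum_u\one_{x_u(t)\ne y_u(t)}\ \mathrm{osc}_uf .
\]
\end{proof}

By Lemma \ref{server} every invariant law satisfies (\ref{init}), with
$\varkappa=\log2$ and $K=2$. So the theorem also shows that $\pi_M^\rho$ is
unique.

\subsection{The Poisson point}
\label{last}

Let $Q_\lambda$ be the generator on $\Omega$ of the isolated nodes with inflow
rates $\lambda$. For a finite measure $\mu$ on $\Omega$, define the rates that it
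produces by
\[
\Lambda(\mu)_{c'}=\sum_{\omega\ne\emptyset}\mu(\omega)\,\gamma_{c(\omega)}\,P(c(\omega),c').
\]

\begin{lemma}
\label{exist} A Poisson point exists. Every Poisson point $\chi$ satisfies
$\Lambda(\chi)=\lambda$, and $\chi_v(|\omega|\ge n)\le8^{-n}$ for all $v$ and $n$.
\end{lemma}

\begin{proof}
Write $|\lambda|=\sum_c\lambda_c$, and let $m(\lambda)$ be the double sum in
(\ref{point}). When it is finite, each color leaves at the rate at which it
arrives: $\lambda_c=\gamma_c\,\chi\{\omega:c(\omega)=c\}$. Hence
$\Lambda(\chi)=\lambda P$ and $|\lambda|\le\Gamma m(\lambda)$. In particular, a
Poisson point has $\Lambda(\chi)=\lambda$ and $|\lambda|\le\Gamma\rho\le1/8$.

For any $\lambda$ with $|\lambda|\le1/8$, each queue length is dominated by an
$M/M/1$ queue with rates $1/8$ and $1$. So $\chi_v$ exists, is unique, and obeys
the tail bound. Each balance equation has finitely many terms and passes to the
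limit in $\lambda$; with uniqueness and the tail bound, this makes $m$ continuous
on $\{|\lambda|\le1/8\}$. Along a ray of non-negative solutions of
$\lambda P=\lambda$, the function $m$ starts at $0$ and is at least $\rho$ when
$|\lambda|=\Gamma\rho$. So it takes the value $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix any Poisson point $\chi$. We start the network close to $\chi$ and show that it
stays close for any fixed time. Theorem \ref{t2} then forces $\pi_M^\rho$ to be
close to $\chi$.

For each $v$ and each non-empty $\omega\in\Omega_v$, place the queue $\omega$ at
$\lfloor M\chi_v(\omega)\rfloor$ copies of $v$. By (\ref{point}) this uses at most
$N$ clients, and by dominated convergence it leaves only $o(M)$ of them unused.
Put those singly at empty servers, which is possible as $N\le M$. Finally, permute
the copies of each node uniformly at random. By Lemma \ref{exist}, this initial law
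satisfies (\ref{init}) with $\varkappa=\log2$ and $K=3$. Put
\[
\mu_t=\mu^{x(t)},\qquad\Delta(t)=\E\|\mu_t-\chi\|_1 .
\]
Then $\Delta(0)\to0$ as $M\to\infty$.

Summing over all possible moves, we see that the drift of $\mu_t$ equals
$\mu_tQ_{\Lambda(\mu_t)}$, up to an error of $\ell^1$-norm at most $C/M$. The error
comes from clients returning to the server they leave; such moves have total rate
at most $\Gamma\rho$. Since $\chi Q_{\Lambda(\chi)}=0$ and all jump rates are
bounded,
\[
\|\mu_tQ_{\Lambda(\mu_t)}\|_1\le\|(\mu_t-\chi)Q_{\Lambda(\mu_t)}\|_1
+\|\chi(Q_{\Lambda(\mu_t)}-Q_{\Lambda(\chi)})\|_1\le C\|\mu_t-\chi\|_1 .
\]
Each coordinate $\mu_t(\omega)$ jumps by at most $2/M$, at rate at most
$\Gamma N\le M$, so its martingale part has variance at most $4t/M$. Apply these
bounds to the words of length at most $n$, whose number we denote by $R_n$. The
longer words have mass at most $\rho/n$ under each of $\mu_t$ and $\chi$. Thus
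\[
\Delta(t)\le\Delta(0)+\frac{2\rho}n+2R_n\sqrt{\frac tM}+\frac{Ct}M+C\int_0^t\Delta(s)\,ds .
\]
Use Gronwall's lemma, let $M\to\infty$, and then let $n\to\infty$. We find that
$\Delta(t)\to0$ for every fixed $t$.

The function $f(x)=\|\mu^x-\chi\|_1$ has $\mathrm{osc}_uf\le2/M$, so
$\|f\|\le4|V|$. By Theorem \ref{t2},
\[
\int f\,d\pi_M^\rho\le\Delta(t)+4|V|\,e^{-\tau t}.
\]
Letting $M\to\infty$ and then $t\to\infty$ gives $\int f\,d\pi_M^\rho\to0$. This
holds for every Poisson point, so there is only one.

Being unique, $\pi_M^\rho$ is invariant under permutations of the copies of each
node separately. Given $\mu^x$, the queues at $n$ fixed servers are therefore
samples without replacement from the corresponding parts of $\mu^x$. Their law is
within $n^2/M$, in total variation, of that of independent samples. Since
$\mu^x\to\chi$, it converges to $\chi_{v_1}\times\dots\times\chi_{v_n}$.
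\end{proof}

\begin{thebibliography}{RShV2}

\bibitem[HMS]{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling
and a general form of Harris' theorem with applications to stochastic delay
equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem[HS]{HS} J. Hermon, J. Salez, Cutoff for the mean-field zero-range process
with bounded monotone rates, arXiv:1811.03520.

\bibitem[Ku]{Ku} T. G. Kurtz, Solutions of ordinary differential equations as
limits of pure jump Markov processes, \emph{J. Appl. Probab.} 7 (1970), 49--58.

\bibitem[Mo]{Mo} P. Monmarch\'e, Elementary coupling approach for non-linear
perturbation of Markov processes with mean-field jump mechanisms and related
problems, arXiv:1809.10953.

\bibitem[PRShV]{PRShV} S. Pirogov, A. Rybko, S. Shlosman, A. Vladimirov,
Propagation of chaos and Poisson hypothesis, \emph{Probl. Peredachi Inf.} 54:3
(2018), 102--111; arXiv:1610.08492.

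\bibitem[RSh1]{RSh1} A. Rybko, S. Shlosman, Poisson hypothesis for information
networks. I, \emph{Mosc. Math. J.} 5 (2005), 679--704.

\bibitem[RSh2]{RSh2} A. Rybko, S. Shlosman, Phase transitions in the queuing
networks and the violation of the Poisson hypothesis, \emph{Mosc. Math. J.} 8
(2008), 159--180.

\bibitem[RShV]{RShV} A. Rybko, S. Shlosman, A. Vladimirov, Absence of breakdown of
the Poisson hypothesis I. Closed networks at low load, arXiv:0811.3577.

\bibitem[RShV1]{RShV1} A. Rybko, S. Shlosman, A. Vladimirov, Spontaneous resonances
and the coherent states of the queuing networks, arXiv:0708.3073.

\bibitem[RShV2]{RShV2} A. Rybko, S. Shlosman, A. Vladimirov, Poisson hypothesis for
open networks at low load, \emph{Mosc. Math. J.} 17 (2017), 145--160;
arXiv:1408.7034.

\bibitem[St]{St} A. L. Stolyar, Asymptotic behavior of the stationary distribution
for a closed queueing system, \emph{Problems Inform. Transmission} 25 (1989),
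321--331.

\end{thebibliography}

\end{document}
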